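# Random Beamforming over Interference Channels: Quasi-Static and Fading Channels Have Different Large-System Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-system analyses of MIMO networks usually take Gaussian inputs as given, and then find the same deterministic limit for quasi-static and for fast fading channels. We allow arbitrary codes and show that the two limits separate. For the two-user MIMO Z-interference channel with Haar precoders, a model that includes i.i.d. Rayleigh fading, we prove inner and outer bounds on the quasi-static capacity region per antenna. They give the exact sum capacity and one corner point under an explicit condition on the direct link of the interfered user. They also give a necessary and sufficient condition for treating interference as noise to be optimal. In the optimal code, part of the message selects a Haar-distributed subspace of the time axis. For explicit channels, Rayleigh channels among them, the quasi-static sum capacity strictly exceeds both the ergodic sum capacity and every Gaussian Han–Kobayashi sum rate, whatever the space-time covariances. At the corner point the ratio is unbounded. The converse holds for all code lengths and rests on Löwner's theorem on matrix monotone functions.

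## I. Introduction

We study the discrete-time interference channel

$$
\begin{aligned}
\mathbf y_1(t)&=\mathbf H_{11}\mathbf W_1\mathbf x_1(t)+\mathbf H_{12}\mathbf W_2\mathbf x_2(t)+\mathbf z_1(t),\\
\mathbf y_2(t)&=\mathbf H_{22}\mathbf W_2\mathbf x_2(t)+\mathbf z_2(t),\qquad t=1,\dots,n,
\end{aligned}\tag{1}
$$

where

- (i) $\mathbf x_k(t)\in\mathbb C^N$ is column $t$ of a codeword $\mathbf X_k$ of user $k$, with $\|\mathbf X_k\|_F^2\le Nn$. Transmit powers are absorbed in the channel matrices.
- (ii) $\mathbf H_{jk}\in\mathbb C^{N_j\times N}$ are deterministic or random, and $\mathbf W_1,\mathbf W_2$ are independent $N\times N$ Haar unitary matrices, independent of the $\mathbf H_{jk}$. The state $\mathsf S$ formed by these five matrices is either
  - (ii-a) drawn once for the whole codeword, or
  - (ii-b) drawn independently at each time $t$.
- (iii) The receivers know the state, and the encoders know only its law.
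- (iv) The noise vectors $\mathbf z_j(t)\sim\mathcal{CN}(0,\mathbf I)$ are independent.

A pair $(R_1,R_2)\in\mathbb R_+^2$ is *achievable* if there are codes, indexed by $N$ and of any lengths $n=n(N)$, with $M_k$ messages for user $k$, such that $\liminf\frac1{Nn}\log M_k\ge R_k$ and the error probability tends to zero as $N\to\infty$. This probability is averaged over messages, noise and state, so it includes outage. The closed sets of achievable pairs under (ii-a) and (ii-b) are denoted $\mathcal C^{(a)}$ and $\mathcal C^{(b)}$.

**Remark 1.** With deterministic $\mathbf H_{jk}$, (1) is a one-sided interference channel with the random isometric precoding of Couillet, Hoydis and Debbah [1]. Stream selection and power loading are now part of the codebook. If the $\mathbf H_{jk}$ are independent with i.i.d. centered circular Gaussian entries, the precoders do not change the law of the channel, and (1) is the usual Rayleigh model.

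### A. Quasi-static channel scenario (hypothesis (ii-a))

For Gaussian inputs, [1] shows that the instantaneous and the ergodic mutual information share one deterministic equivalent. Following Blum [2], it uses this equivalent to choose the number of streams when interference is treated as noise. Neither work decides whether Gaussian inputs, or such receivers, are optimal.

Capacity results for static channels mostly assume that the transmitters know the matrices. The Han–Kobayashi scheme [3] is then optimal up to a constant gap per antenna [4], and exact results are available under conditions such as strong or noisy interference [5]. Consider the scalar Z-channel with weak interference. If the interferer transmits at its capacity, the other user can do no better than treat it as noise. This statement, due to Costa [6], was proved in [7] and [8]. A counterexample to the optimality of Gaussian Han–Kobayashi coding for the classical Gaussian interference channel was announced recently [9].

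### B. Fading channel scenario (hypothesis (ii-b))

Zhu and Guo [10] found the degrees of freedom region of the two-user MIMO interference channel with isotropic fading unknown to the transmitters. Gaussian codebooks achieve it, and it is the same for i.i.d. and for block fading. Temporal structure can help when different links have different coherence patterns [11]. At finite SNR, Abbe and Zheng [12] improved on Gaussian inputs in certain scalar networks by small Hermite perturbations.

In (1), all links have the same coherence time and the dimension is large. One might therefore expect that Gaussian codes are optimal and that $\mathcal C^{(a)}=\mathcal C^{(b)}$. Both expectations are false.

### C. Contributions

Our main tool describes an arbitrary code. To any two isotropic receivers, it carries the same information as a Gaussian signal with some power distribution $\mu$, plus a common message. Under (ii-a), only the mean of $\mu$ is constrained. Within a single channel use, $\mu$ cannot put mass above the transmitted power. This difference has three consequences.

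1. We obtain the exact quasi-static sum capacity and one corner point under an explicit condition, and the whole region up to an explicit gap.
2. We determine when treating interference as noise achieves the quasi-static sum capacity.
3. We prove that this capacity can exceed the ergodic sum capacity, and every Gaussian Han–Kobayashi sum rate, by an amount linear in $N$. The analogue of Costa's corner point theorem fails by an unbounded factor.

Several ingredients come from earlier work. The bounds have the form used by Liu and Goldsmith for discrete Z-channels [13] and by Bandemer and El Gamal for disturbance constraints [14]. Signaling by subspaces goes back to unitary space-time modulation [15], and our input resembles the product superposition of Li and Nosratinia [16]. Those schemes address receivers that do not know the channel, whereas ours know it. Differentiation along the unitary group is a standard device in random matrix theory [17]. Combining a rotation with Bernstein's theorem is familiar from Geng and Nair [18]. To our knowledge, the capacity formula, the separation, and the use of Löwner's theorem in a converse are new.

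Section II states the results and Section III evaluates an example. Section IV concludes. The proofs are in the appendices.

**Notations.** Logarithms are natural. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We write $\langle g\rangle_\mu=\int g\,d\mu$, and $\mathcal P$ for the set of probability measures on $\mathbb R_+$ with mean at most one. This set is weakly compact, and $\mu\mapsto\langle g\rangle_\mu$ is continuous on it whenever $g$ is continuous with logarithmic growth.

## II. Main Results

We make two assumptions throughout.

**A1.** There is $L<\infty$ such that $\mathbb E\|\mathbf H_{jk}\|^4\le L^2$ for all $N$.

**A2.** For all $p,q\ge0$, the following limits hold in probability and are deterministic:

$$
\tfrac1N\log\det(\mathbf I+p\mathbf H_{11}\mathbf H_{11}^{\sf H}+q\mathbf H_{12}\mathbf H_{12}^{\sf H})\to V_1(p,q),\qquad
\tfrac1N\log\det(\mathbf I+q\mathbf H_{22}\mathbf H_{22}^{\sf H})\to V_2(q).
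$$

Every bounded deterministic sequence of channels satisfies A2 along a subsequence.

The signal of user 2 passes through $\mathbf H_0=\mathbf H_{12}$ and $\mathbf H_2=\mathbf H_{22}$. Put $V_0(q)=V_1(0,q)$. For $j\in\{0,2\}$, A1 and A2 imply that the spectral distribution of $\mathbf H_j^{\sf H}\mathbf H_j$ converges, in expected 1-Wasserstein distance, to a law $\nu_j$ on $[0,L]$, and $V_j(q)=\int\log(1+sq)\,d\nu_j(s)$. Define

$$
f=V_2-V_0,\qquad f^*(p)=\max_{0\le q\le p}f(q),\qquad \hat f=\max_{\mu\in\mathcal P}\langle f\rangle_\mu .
$$

### A. Fundamental equations

**Theorem 1 (Equivalent power distribution, any length).** Let $\mathbf X\in\mathbb C^{N\times n}$ be random and independent of the state, with $n=n(N)$ arbitrary and $\|\mathbf X\|_F^2\le Nn$. Let $\mathbf Z$ be standard Gaussian noise. Suppose that, along a subsequence,

$$
\tfrac1{Nn}I(\mathbf X;\mathbf H_j\mathbf W_2\mathbf X+\mathbf Z\mid\mathsf S)\to A_j,\qquad j\in\{0,2\}.
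$$

Then there are $\mu\in\mathcal P$ and $c\ge0$ such that

$$
A_0=c+\langle V_0\rangle_\mu,\qquad A_2=c+\langle V_2\rangle_\mu .\tag{2}
$$

*Proof:* See Appendix A.

**Theorem 2 (Equivalent power distribution, one channel use).** If $n=1$ in Theorem 1, then $\mu$ can be chosen with support in $[0,1]$.

*Proof:* See Appendix B.

### B. System performance

For $\mu\in\mathcal P$, let $\mathcal R(\mu)$ be the set of nonnegative pairs satisfying

$$
R_1\le\langle V_1(1,\cdot)\rangle_\mu-\langle V_0\rangle_\mu,\qquad R_2\le V_2(1),\qquad R_1+R_2\le V_1(1,1)+\langle f\rangle_\mu .\tag{3}
$$

Let $\bar{\mathcal R}(\mu)$ be the same set with the first constraint replaced by $R_1\le V_1(1,1)-\langle V_0\rangle_\mu$.

**Theorem 3 (Capacity region under (ii-a)).**

$$
\bigcup_{\mu\in\mathcal P}\mathcal R(\mu)\ \subset\ \mathcal C^{(a)}\ \subset\ \bigcup_{\mu\in\mathcal P}\bar{\mathcal R}(\mu).
$$

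*Proof:* See Appendix C.

The two bounds differ only in their constraint on $R_1$, and by at most $\Delta=V_1(1,1)-V_1(1,0)$. If $\mathbf H_{11}\mathbf H_{11}^{\sf H}\succeq\gamma\mathbf I$ with probability tending to one, then $\Delta\le L/\gamma$.

Let $R_1^{(a)}$ and $R_1^{(b)}$ denote the corner rates, that is, the largest $R_1$ with $(R_1,V_2(1))$ in $\mathcal C^{(a)}$ and in $\mathcal C^{(b)}$, respectively.

**Corollary 1 (Sum capacity).** Suppose that some $\mu^\star$ attaining $\hat f$ satisfies

$$
V_1(1,1)-\langle V_1(1,\cdot)\rangle_{\mu^\star}\le V_2(1)-\langle V_2\rangle_{\mu^\star}.\tag{4}
$$

Then the quasi-static sum capacity and corner rate are

$$
C^{(a)}_{\rm sum}=V_1(1,1)+\hat f,\qquad R_1^{(a)}=V_1(1,1)+\hat f-V_2(1).
$$

Condition (4) is trivial if $\mu^\star=\delta_1$. Otherwise, provided $V_2\not\equiv0$, its right side is positive and does not depend on $\mathbf H_{11}$, while its left side is at most $\Delta$. So (4) holds when the direct link of user 1 is strong enough.

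**Corollary 2 (Treating interference as noise).** Assume that $V_1(1,q)-V_0(q)$ is not constant in $q$, so that the interference is harmful. Full-power white Gaussian inputs, with interference treated as noise, achieve $C^{(a)}_{\rm sum}$ if and only if $f(1)=\hat f$.

For the comparisons, let $\mathcal O$ be the set of pairs such that

$$
R_2\le\mathbb EV_2(p_2),\qquad R_1+R_2\le\mathbb E[V_1(p_1,p_2)+f^*(p_2)]\tag{5}
$$

for some nonnegative random variables $p_1,p_2$ with means at most one.

**Theorem 4 (Outer bound under (ii-b)).** $\mathcal C^{(b)}\subset\mathcal O$.

*Proof:* See Appendix D.

**Theorem 5 (Gaussian signaling under (ii-a)).** Let $\mathbf X_1,\mathbf U,\mathbf X'$ be independent centered circular Gaussian $N\times n$ matrices, with arbitrary $n$ and arbitrary space-time covariances. Let $\mathbf X_2=\mathbf U+\mathbf X'$ and assume $\mathbb E\|\mathbf X_k\|_F^2\le Nn$. Then $\mathcal O$ contains every limit point of pairs obeying the Han–Kobayashi constraints

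$$
NnR_2\le I(\mathbf X_2;\mathbf Y_2|\mathsf S),\qquad
Nn(R_1+R_2)\le I(\mathbf X_1,\mathbf U;\mathbf Y_1|\mathsf S)+I(\mathbf X_2;\mathbf Y_2|\mathbf U,\mathsf S).
$$

*Proof:* See Appendix E.

Theorem 5 covers stream control, power control, time sharing and linear space-time precoding.

**Corollary 3 (Separation).** Assume (4) and $\hat f>f^*(1)$.

1. Every $(R_1,V_2(1))\in\mathcal O$ satisfies $R_1\le R_1^{(a)}-(\hat f-f^*(1))$.
2. If $V_1$ is strictly concave, then $\max_{\mathcal O}(R_1+R_2)<C^{(a)}_{\rm sum}$.

**Corollary 4 (Rayleigh channels).** Let the $\mathbf H_{jk}$ be independent with i.i.d. $\mathcal{CN}(0,g_{jk}/N)$ entries, and let $N_j/N\to\alpha_j>0$.

1. If $\alpha_1<\min(1,\alpha_2)$, there are $g_{12},g_{22}>0$ for which both conclusions of Corollary 3 hold for all large $g_{11}$.
2. Fix $g_{11},g_{12}>0$, and take $\alpha_2=1$ and $g_{22}=2\alpha_1g_{12}$. As $\alpha_1\to0$,
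$$
\frac{R_1^{(a)}}{\alpha_1}\to\log(1+g_{11}),\qquad \frac{R_1^{(b)}}{\alpha_1}\to\log\Big(1+\frac{g_{11}}{1+g_{12}}\Big).
$$

*Proof of Corollaries 1–4:* See Appendix F.

In the second part, user 2 transmits at its capacity. User 1 then approaches its interference-free rate on the quasi-static channel, but must treat all interference as noise on the fading channel.

**Remark 2.** Suppose a second cross link $\mathbf H_{21}\mathbf W_1\mathbf x_1$ is added to $\mathbf y_2$. The outer bounds remain valid, since $\mathbf x_1$ can be given to receiver 2. Treating the new term as noise lowers each normalized mutual information in Appendix C by at most $\|\mathbf H_{21}\|^2$. The separation of sum capacities therefore persists for fully connected channels with a weak second cross link.

## III. Numerical Results

Take $N_1=\lfloor N/8\rfloor$, $\mathbf H_{11}=\mathbf H_{12}=[\mathbf I_{N_1}\ \mathbf 0]$ and $\mathbf H_{22}=\mathbf I_N/\sqrt8$. All three links deliver asymptotically the same total energy. In this section we multiply all rates by 8, so that they are in nats per antenna of receiver 1. Then

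$$
V_1(p,q)=\log(1+p+q),\qquad f(q)=8\log(1+q/8)-\log(1+q).
$$

The function $f$ is increasing, convex on $[0,2\sqrt2]$, and concave afterwards. The ratio $f(q)/q$ is largest at $q^\star\approx6.32$. Hence $\mu^\star$ has mass $1/q^\star$ at $q^\star$ and the rest at zero, and $\hat f\approx0.422$. Condition (4) reads $0.180\le0.205$.

To bound $\mathcal O$, we use

$$
V_1(p_1,p_2)+f(p_2)\le0.317+0.4\,p_1+0.745\,p_2 .
$$

This is checked by maximizing first over $p_1$, which gives $p_1=(1.5-p_2)^+$. The remaining function of $p_2$ is convex on $[0,1.5]$ and concave afterwards. Sum rates in $\mathcal O$ are thus at most $1.462$. Time division, with a fraction $0.36$ for user 2, achieves more than $1.460$.

| | Sum rate | $R_1$ when $R_2=V_2(1)$ |
|---|---|---|
| Full power, interference treated as noise | 1.348 | 0.405 |
| Best Gaussian Han–Kobayashi scheme, (ii-a) | 1.460 to 1.462 | 0.405 |
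| Capacity under (ii-b) | 1.460 to 1.462 | 0.405 |
| **Capacity under (ii-a)** | **1.521** | **0.578** |

The gain is about 4% in sum rate and 43% at the corner.

## IV. Conclusions

Mutual information with fixed Gaussian inputs has the same large-system limit on quasi-static and fading channels, but the capacity of an interference channel does not. On a quasi-static channel, the interferer can confine its signal to a subspace of the time axis chosen by its message. The other receiver identifies this subspace and is free of interference outside it. The interferer loses no rate, because the choice of subspace carries information.

We have not determined the whole region exactly. The part of the boundary where user 1 has the larger weight is known only up to $\Delta$, and so is the sum capacity when (4) fails. Coherence times proportional to $N$ also remain open.

## Appendix A: Proof of Theorem 1

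### A. Sketch of the proof

In the Haar basis, both channels become $N$ parallel channels. We pass from one spectrum to the other by changing the SNRs of these channels. The change in information is governed by the MMSE $m(s)$ of one row observed at SNR $s$, given the other rows. Rotating two rows shows that the divided differences of $-m$ form a Gram kernel, up to a small error. Löwner's theorem then makes $m$ a mixture of Gaussian MMSE curves. No estimate depends on $n$.

### B. Complete proof

In this appendix, $\mathbf W=\mathbf W_2$, and $\mathbf x_1,\dots,\mathbf x_N\in\mathbb C^n$ are the transposed rows of $\mathbf{WX}$. For $\mathbf s\in\mathbb R_+^N$, put

$$
\mathbf y_i=\sqrt{s_i}\,\mathbf x_i+\mathbf z_i,\qquad F(\mathbf s)=\tfrac1nI(\mathbf X;\mathbf y_1,\dots,\mathbf y_N|\mathbf W).
$$

The function $F$ is continuous, and it is symmetric by Haar invariance.

**Step 1: Differential identities.**

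Let $\mathbf e_i$ be the error in estimating $\mathbf x_i$ by its conditional mean given $\mathbf W$ and all outputs. Let $\mathbf C_{ij}$ and $\tilde{\mathbf C}_{ij}$ be the conditional means of $\mathbf e_i\mathbf e_j^{\sf H}$ and $\mathbf e_i\mathbf e_j^{\sf T}$. Let $(\mathbf e_i')$ be a conditionally independent copy of $(\mathbf e_i)$, and put $Q_{ij}=\mathbf e_i^{\sf H}\mathbf e_j'$.

Apply Lemma 1 of Appendix G to $(\mathbf x_1,\mathbf x_2)$, conditionally on $\mathbf W$ and the other outputs. For $s_1,s_2>0$ and $j\in\{1,2\}$, it gives

$$
0\le\partial_1F=\tfrac1n\mathbb E\operatorname{tr}\mathbf C_{11}\le\frac1{1+s_1},\tag{6}
$$

$$
-\partial_1\partial_jF=\tfrac2n\mathbb E[\operatorname{Re}Q_{11}\operatorname{Re}Q_{jj}]=\tfrac1n\mathbb E\big[\|\mathbf C_{1j}\|_F^2+\|\tilde{\mathbf C}_{1j}\|_F^2\big].\tag{7}
$$

The upper bound in (6) follows by linear estimation, since $\mathbb E\|\mathbf x_1\|^2\le n$.

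Let $s_1\ne s_2$ and $|\omega|=1$. Replace the SNR matrix of the first two rows by

$$
\begin{pmatrix}s_1&\tau\omega\\ \tau\bar\omega&s_2\end{pmatrix}.
$$

By Haar invariance, the normalized information equals $F$ evaluated at the eigenvalues of this matrix. Up to $O(\tau^4)$, these are $s_1+\tau^2/(s_1-s_2)$ and $s_2-\tau^2/(s_1-s_2)$. Comparing the second derivative at $\tau=0$ with Lemma 1 yields

$$
\frac{\partial_1F-\partial_2F}{s_2-s_1}=\tfrac1n\mathbb E\big[\operatorname{Re}\,\omega(Q_{12}+\bar Q_{21})\big]^2 .
$$

Averaging over $\omega\in\{1,\mathrm i\}$ turns the right side into $\frac1n\mathbb E\operatorname{tr}\mathbf C_{11}\mathbf C_{22}+\frac1n\operatorname{Re}\mathbb EQ_{12}Q_{21}$. The conditional mean of $Q_{12}Q_{21}$ is $\sum_{a,b}\overline{[\tilde{\mathbf C}_{12}]_{ab}}\,[\tilde{\mathbf C}_{12}]_{ba}$, whose modulus is at most $\|\tilde{\mathbf C}_{12}\|_F^2$. With (7), we obtain

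$$
\Big|\frac{\partial_1F-\partial_2F}{s_2-s_1}-\tfrac1n\mathbb E\operatorname{tr}\mathbf C_{11}\mathbf C_{22}\Big|\le-\partial_1\partial_2F .\tag{8}
$$

**Step 2: Interpolation between the spectra.**

For a law $\nu$ with finite mean, let $\Phi_N(\nu)=\frac1N\mathbb EF(\mathbf s)$, where the $s_i$ are i.i.d. with law $\nu$. By (6) and symmetry, $F/N$ is 1-Lipschitz in the empirical law of $\mathbf s$, for the 1-Wasserstein distance. Likewise, $\Phi_N$ is 1-Lipschitz in $\nu$. The singular value decomposition of $\mathbf H_j$ therefore gives $\Phi_N(\nu_j)\to A_j$.

Fix $\varepsilon\in(0,1)$. Let $\rho$ be the law with density $e^{-s}$ on $\mathbb R_+$, and put

$$
\lambda_\theta=(1-\varepsilon)[(1-\theta)\nu_0+\theta\nu_2]+\varepsilon\rho .
$$

From now on, $\theta$ is uniform on $[0,1]$. Given $\theta$, all unspecified $s_i$ are i.i.d. with law $\lambda_\theta$. Define

$$
\psi_N(s)=\mathbb E[F(s,s_2,\dots,s_N)-F(0,s_2,\dots,s_N)],\qquad m_N=\psi_N'.
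$$

Differentiating the product measure in $\theta$ and using symmetry gives

$$
\Phi_N(\lambda_1)-\Phi_N(\lambda_0)=(1-\varepsilon)\int\psi_N\,d(\nu_2-\nu_0).\tag{9}
$$

Now repeat this construction with $\delta_0$ in place of $\nu_2$. The SNRs become stochastically smaller, so by (7) the function $\psi_N$ can only increase. Since $\Phi_N\ge0$, the corresponding version of (9) gives

$$
\Phi_N(\lambda_0)\ge(1-\varepsilon)\int\psi_N\,d\nu_0 .\tag{10}
$$

Each $m_N$ is nonincreasing, with $0\le m_N(s)\le1/(1+s)$. By Helly's theorem, we may pass to a subsequence on which $m_N\to m$ pointwise. Then $\psi_N(s)\to\psi(s)=\int_0^sm$.

**Step 3: One row has a small influence on another.**

Let $a_N(s,t)$ and $k_N(s,t)$ be the means of $\partial_1F$ and $\frac1n\operatorname{tr}\mathbf C_{11}\mathbf C_{22}$ when $s_1=s$ and $s_2=t$. By (7), $a_N$ is nonincreasing in both arguments.

Given $\theta$, the variable $\partial_1F(s,s_2,\dots,s_N)$ lies in $[0,1]$ and is symmetric in $N-1$ independent variables. Its centered conditional means given each of these variables are its projections on mutually orthogonal subspaces. Each therefore has variance at most $1/(N-1)$. Using $\lambda_\theta\ge\varepsilon\rho$ and Jensen's inequality in $\theta$, we get

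$$
\int_0^\infty|a_N(s,t)-m_N(s)|^2e^{-t}dt\le\frac1{\varepsilon(N-1)} .
$$

Monotonicity in $t$ turns this into the pointwise bound

$$
|a_N(s,t)-m_N(s)|^2\le\frac1{\varepsilon(N-1)\min(e^{-t},1-e^{-t})}.\tag{11}
$$

**Step 4: Positivity of the Löwner kernel.**

Let $\varphi$ be a continuous real function supported in $B=[b_1,b_2]\subset(0,\infty)$. Let $\chi_i$ indicate that $s_i$ was drawn from the component $\rho$ of $\lambda_\theta$. Then

$$
0\le\tfrac1n\mathbb E\Big\|\sum_i\chi_ie^{s_i}\varphi(s_i)\mathbf C_{ii}\Big\|_F^2
\le N\varepsilon\max_s e^s\varphi(s)^2+N(N-1)\varepsilon^2\iint\varphi(s)\varphi(t)k_N(s,t)\,ds\,dt .
$$

For the diagonal terms we used (7) with $j=1$, together with $\int_0^\infty(-m_N')\le1$. Hence

$$
\liminf_N\iint\varphi(s)\varphi(t)k_N(s,t)\,ds\,dt\ge0.\tag{12}
$$

Put $\Lambda(s,t)=\dfrac{m(s)-m(t)}{t-s}\ge0$. This kernel is locally integrable, because $\int_0^\infty[m(s)-m(s+h)]ds\le h$. Fix $0<\eta<b_1$, and split $B^2$ according to whether $|s-t|>\eta$.

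Away from the diagonal, (8) shows that $k_N$ differs from $[a_N(s,t)-a_N(t,s)]/(t-s)$ by a function whose integral over $B^2$ is at most

$$
\int_B[a_N(s,b_1)-a_N(s,b_2)]\,ds .
$$

By (11), this integral tends to zero, and the divided difference converges boundedly to $\Lambda$ on $|s-t|>\eta$.

Near the diagonal, use $0\le\operatorname{tr}\mathbf C_{11}\mathbf C_{22}\le\frac12(\|\mathbf C_{11}\|_F^2+\|\mathbf C_{22}\|_F^2)$. By (7), symmetry and (11),

$$
\iint_{B^2,\,|s-t|\le\eta}k_N\le\int_B[a_N(t-\eta,t)-a_N(t+\eta,t)]\,dt\ \longrightarrow\ \int_B[m(t-\eta)-m(t+\eta)]\,dt\le2\eta .
$$

Letting $N\to\infty$ and then $\eta\to0$ in (12) proves

$$
\iint\varphi(s)\varphi(t)\Lambda(s,t)\,ds\,dt\ge0.\tag{13}
$$

**Step 5: Conclusion.**

Let $\kappa_\delta$ be a smooth probability density supported in $(0,\delta)$, and put $m_\delta(s)=\int m(s+r)\kappa_\delta(r)dr$. The kernel of $m_\delta$ is an average of translates of $\Lambda$, so it satisfies (13). It is also continuous, hence positive semidefinite. Lemma 2 gives

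$$
m_\delta(s)=b+\int_{[0,\infty)}\frac{d\sigma(r)}{s+r}.
$$

We also have $m_\delta(s)\le1/(1+s)$. Letting $s\to\infty$ shows that $b=0$ and that $\sigma$ has mass at most one. Letting $s\to0$ shows that $\int r^{-1}d\sigma\le1$.

Substitute $q=1/r$ and place the missing mass at $q=0$. We obtain $m_\delta(s)=\int\frac q{1+sq}d\mu_\delta(q)$ with $\mu_\delta\in\mathcal P$. Integrating in $s$ and using compactness as $\delta\to0$, we find $\mu^\varepsilon\in\mathcal P$ such that

$$
\psi(s)=\int\log(1+sq)\,d\mu^\varepsilon(q).\tag{14}
$$

Since $\psi_N(s)\le s$, we may pass to the limit in (9) and (10):

$$
A_2-A_0=(1-\varepsilon)\langle f\rangle_{\mu^\varepsilon}+O(\varepsilon),\qquad A_0\ge(1-\varepsilon)\langle V_0\rangle_{\mu^\varepsilon}-O(\varepsilon).
$$

Any limit point $\mu$ of $\mu^\varepsilon$ as $\varepsilon\to0$ satisfies (2), with $c=A_0-\langle V_0\rangle_\mu\ge0$. ∎

## Appendix B: Proof of Theorem 2

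We keep the notation of Appendix A. It suffices to prove (14) with a measure supported in $[0,1]$.

Let $\pi_N$ be the conditional law of $(x_1,x_2)\in\mathbb C^2$ given $\theta$, $\mathbf W$ and $(s_i,y_i)_{i\ge3}$. Rotating the first two rows of $\mathbf W$ does not affect the other outputs. The distribution of the random measure $\pi_N$ is therefore invariant under $U(2)$.

Since $\|\mathbf X\|_F^2\le N$, the moments of the uniform law on the sphere give $\mathbb E|x_i|^{2k}\le k!$ for all $k$. So $(\pi_N)$ is tight in the quadratic Wasserstein space. Along a subsequence it converges in distribution to a random measure $\pi$, with the same invariance and the same bounds on expected moments.

Let $F_\pi(s,t)$ be the mutual information between $(x_1,x_2)\sim\pi$ and the outputs $(y_1,y_2)$ at SNRs $(s,t)$. For $t>0$, the chain rule and (11) give

$$
\mathbb E[F_{\pi_N}(s,t)-F_{\pi_N}(0,t)]=\int_0^sa_N(r,t)\,dr\to\psi(s).
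$$

The map $\pi\mapsto F_\pi(s,t)$ is continuous by Lemma 3. It is bounded by a multiple of the second moment of $\pi$, so the fourth moment bound gives uniform integrability. Thus $\mathbb E[F_\pi(s,t)-F_\pi(0,t)]=\psi(s)$ for all $t>0$, and by continuity for $t=0$. Subtracting the two cases gives

$$
\mathbb E\,I_\pi(y_1;y_2)=\mathbb E[F_\pi(s,0)+F_\pi(0,t)-F_\pi(s,t)]=0 .
$$

Almost surely, $y_1$ and $y_2$ are independent under $\pi$. Dividing out the characteristic function of the noise shows that $x_1$ and $x_2$ are independent too.

By invariance, the same holds for the pairs $(x_1+x_2,x_1-x_2)$ and $(\mathrm ix_1+x_2,\mathrm ix_1-x_2)$. By Lemma 4, for every real linear form $\ell$, the variables $\ell(x_1)$, $\ell(\mathrm ix_1)$ and $\ell(x_2)$ are Gaussian with equal variances. Hence $x_1\sim\mathcal{CN}(\zeta,q)$ under $\pi$, for some random $\zeta$ and $q$, and $\psi(s)=\mathbb E\log(1+sq)$.

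Finally, $k!\,\mathbb Eq^k\le\mathbb E|x_1|^{2k}\le k!$ for every $k$. Therefore $q\le1$ almost surely. ∎

## Appendix C: Proof of Theorem 3

Let $\bar V_{1,N}$ and $\bar V_{2,N}$ be the expectations of the two normalized log-determinants in A2. They are nondecreasing and concave. They are also Lipschitz and of logarithmic growth, uniformly in $N$. Consequently,

$$
\sup_{p,q\ge0}\frac{|\bar V_{1,N}(p,q)-V_1(p,q)|+|\bar V_{2,N}(q)-V_2(q)|}{1+p+q}\to0.\tag{15}
$$

Consider one channel use with independent inputs satisfying $\mathbb E\|\mathbf x_k\|^2\le Np_k$. The Gaussian maximum entropy bound, followed by Jensen's inequality in $\mathbf W_1,\mathbf W_2$, gives

$$
I(\mathbf x_1,\mathbf x_2;\mathbf y_1|\mathsf S)\le N\bar V_{1,N}(p_1,p_2),\qquad I(\mathbf x_2;\mathbf y_2|\mathsf S)\le N\bar V_{2,N}(p_2).\tag{16}
$$

### A. Converse

Let $\mathbf Y_0$ be $\mathbf Y_1$ with the signal of user 1 removed. Under either (ii-a) or (ii-b), Fano's inequality gives

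$$
\begin{aligned}
Nn(R_1-o(1))&\le I(\mathbf X_1;\mathbf Y_1|\mathsf S)=I(\mathbf X_1,\mathbf X_2;\mathbf Y_1|\mathsf S)-I(\mathbf X_2;\mathbf Y_0|\mathsf S),\\
Nn(R_2-o(1))&\le I(\mathbf X_2;\mathbf Y_2|\mathsf S).
\end{aligned}\tag{17}
$$

Under (ii-a), pass to a subsequence on which Theorem 1 applies to $\mathbf X_2$. Summing (16) over time and using concavity, we get $R_1\le V_1(1,1)-A_0$ and $R_2\le A_2\le V_2(1)$. By (2), $(R_1,R_2)\in\bar{\mathcal R}(\mu)$.

### B. Achievability

By truncation and closedness, we may assume that $\mu$ has bounded support. Put $T=N^2$. Choose uniformly bounded $q_1,\dots,q_T\ge0$, with average $\bar q\le1$, whose empirical law tends to $\mu$.

Let $\mathbf X_1,\mathbf G_0,\mathbf G$ be $N\times T$ matrices with i.i.d. $\mathcal{CN}(0,1)$ entries, and let $\boldsymbol\Omega$ be a $T\times T$ Haar unitary matrix. All four are independent. User 2 employs

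$$
\mathbf X_2=\sqrt{1-\bar q}\;\mathbf G_0+\mathbf G\,\operatorname{diag}(\sqrt{q_1},\dots,\sqrt{q_T})\,\boldsymbol\Omega,\qquad U=(\mathbf G_0,\boldsymbol\Omega).\tag{18}
$$

The common part of its message selects $U$, and the private part selects $\mathbf G$.

We first show that $\mathbf X_2$ is close to a matrix $\mathbf X_G$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Both are centered, have identity covariance, and are invariant under right multiplication by unitary matrices. We can therefore couple them as $\mathbf A^{1/2}\boldsymbol\Theta$ and $\mathbf B^{1/2}\boldsymbol\Theta$. Here $\mathbf A=\mathbf X_2\mathbf X_2^{\sf H}$, $\mathbf B=\mathbf X_G\mathbf X_G^{\sf H}$, and $\boldsymbol\Theta$ is an independent uniform $N\times T$ matrix with orthonormal rows.

The matrix $\mathbf A$ has mean $T\mathbf I$, and each of its entries has variance $\sum_t(1-\bar q+q_t)^2=O(T)$. The same holds for $\mathbf B$. Hence

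$$
\mathbb E\|\mathbf X_2-\mathbf X_G\|_F^2\le\tfrac2T\,\mathbb E\big[\|\mathbf A-T\mathbf I\|_F^2+\|\mathbf B-T\mathbf I\|_F^2\big]=O(N^2).
$$

Fix the state, and let $\mathbf Y_j^G$ be the output when $\mathbf X_G$ replaces $\mathbf X_2$. It is Gaussian, with the same covariance as $\mathbf Y_j$. Convexity of relative entropy gives

$$
0\le h(\mathbf Y_j^G)-h(\mathbf Y_j)=D(\mathbf Y_j\|\mathbf Y_j^G)\le\|\mathbf H_{j2}\|^2\,O(N^2).
$$

This is negligible compared with $NT$.

Given $U$, a receiver can subtract the contribution of $\mathbf G_0$ and multiply by $\boldsymbol\Omega^{\sf H}$. It then sees $T$ independent channel uses, in which user 2 is white Gaussian with powers $q_t$. Thus, in probability over the state,

$$
\begin{aligned}
\tfrac1{NT}I(\mathbf X_1;\mathbf Y_1|U)&\to\langle V_1(1,\cdot)-V_0\rangle_\mu,&
\tfrac1{NT}I(\mathbf X_2;\mathbf Y_2|U)&\to\langle V_2\rangle_\mu,\\
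\tfrac1{NT}I(\mathbf X_1,U;\mathbf Y_1)&\to V_1(1,1)-\langle V_0\rangle_\mu,&
\tfrac1{NT}I(\mathbf X_2;\mathbf Y_2)&\to V_2(1).
\end{aligned}
$$

For $(R_1,R_2)\in\mathcal R(\mu)$, set $R_p=\min(R_2,\langle V_2\rangle_\mu)$ and $R_c=R_2-R_p$. By (3), these rates satisfy the four limiting constraints of Lemma 5 with weak inequalities. Reduce each positive rate slightly, and apply that lemma with blocks of $T$ channel uses as letters.

The codebook distribution does not depend on the state. For a set of states whose probability tends to one, the ensemble error probability vanishes as the number of blocks grows. Dominated convergence then gives deterministic codes whose average error probability tends to zero.

To meet the power constraint, scale the inputs by $\sqrt{1-\varepsilon}$ and replace violating codewords by zero. Violations have vanishing probability by the law of large numbers, and the rates change by $O(\varepsilon)$. ∎

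## Appendix D: Proof of Theorem 4

Fix $\eta>0$. Let $p_2(t)$ be $\|\mathbf x_2(t)\|^2/N$ rounded up to a multiple of $\eta$, and put $\Pi=(p_2(t))_{t\le n}$. Let $p_1(t)=\mathbb E\|\mathbf x_1(t)\|^2/N$.

A nonnegative integer variable of mean $a$ has entropy at most $1+\log(1+a)$. Hence $H(\Pi)\le n[1+\log(2+1/\eta)]=o(Nn)$, and we may condition every term of (17) on $\Pi$ at a cost $o(Nn)$. The users remain independent under this conditioning.

There is a sequence $\delta_N\to0$ such that, for all $p\in\eta\mathbb N$ and all inputs with $\|\mathbf x\|^2\le Np$,

$$
I(\mathbf x;\mathbf y_2|\mathsf S)-I(\mathbf x;\mathbf y_0|\mathsf S)\le N[f^*(p)+\delta_N(1+p)].\tag{19}
$$

For each fixed $p>0$, this follows by contradiction from Theorem 2, applied to $\mathbf x/\sqrt p$ and $\sqrt p\,\mathbf H_j$. For large $p$, use (16), $\bar V_{2,N}(p)\le\log(1+Lp)$ and $f^*\ge0$.

Include the state at time $t$ in the outputs at time $t$, and put

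$$
\mathcal T_t=\big(\Pi,\ \mathbf y_2(1),\dots,\mathbf y_2(t-1),\ \mathbf y_0(t+1),\dots,\mathbf y_0(n)\big).
$$

Telescoping, as in the Csiszár sum identity, gives

$$
I(\mathbf X_2;\mathbf Y_2|\Pi)-I(\mathbf X_2;\mathbf Y_0|\Pi)=\sum_t\big[I(\mathbf x_2(t);\mathbf y_2(t)|\mathcal T_t)-I(\mathbf x_2(t);\mathbf y_0(t)|\mathcal T_t)\big].
$$

Under (ii-b), the state at time $t$ is independent of $(\mathbf x_2(t),\mathcal T_t)$. So (19) applies to each term, conditionally on $\mathcal T_t$. This is the step that fails under (ii-a).

Combining this with (15)–(17) gives (5) up to $o(1)$, with $(p_1,p_2)=(p_1(t),p_2(t))$ at a uniformly chosen time. Their means are at most $1+\eta$. These laws are tight, and the integrands are continuous with logarithmic growth. Taking limit points as $N\to\infty$ and then $\eta\to0$ completes the proof. ∎

## Appendix E: Proof of Theorem 5

Let $\bar{\mathbf K}$ be the average of the $n\times n$ covariance matrices of the rows of $\mathbf X_2$. A unitary change of time basis preserves the quasi-static channel, so we may assume $\bar{\mathbf K}=\operatorname{diag}(p_2(t))$. Put $p_1(t)=\mathbb E\|\mathbf x_1(t)\|^2/N$.

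The sum-rate bound of the theorem equals $I(\mathbf X_1,\mathbf X_2;\mathbf Y_1|\mathsf S)+\mathcal D$, where

$$
\mathcal D=I(\mathbf X';\mathbf H_2\mathbf W_2\mathbf X'+\mathbf Z|\mathsf S)-I(\mathbf X';\mathbf H_0\mathbf W_2\mathbf X'+\mathbf Z|\mathsf S).
$$

By (15), (16) and the final limiting argument of Appendix D, it suffices to prove $\mathcal D\le N\operatorname{tr}f^*(\bar{\mathbf K})+o(Nn)$.

Let $\mathbf K$ be the $Nn\times Nn$ covariance matrix of $\mathbf X'$. At most $n\sqrt N$ of its eigenvalues exceed $\sqrt N$. The corresponding component of $\mathbf X'$ is independent of the rest. It contributes at most $n\sqrt N\log(1+L\sqrt N)=o(Nn)$ to either mutual information. Removing it, we may assume $\|\mathbf K\|\le\sqrt N$.

The derivation of (9) also applies to Gaussian inputs, with $\varepsilon=0$. Given $\mathbf W_2$ and the other SNRs and outputs, the first row of $\mathbf W_2\mathbf X'$ is Gaussian with some covariance $\boldsymbol\Sigma$. Therefore $\psi_N(s)=\frac1n\mathbb E\log\det(\mathbf I+s\boldsymbol\Sigma)$, and

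$$
\mathcal D=N\,\mathbb E\operatorname{tr}f(\boldsymbol\Sigma)+o(Nn).
$$

We have $\boldsymbol\Sigma\preceq\boldsymbol\Gamma$, where $\boldsymbol\Gamma$ is the covariance of that row given $\mathbf W_2$ alone. Moreover, $\mathbb E\boldsymbol\Gamma\preceq\bar{\mathbf K}$.

Each entry of $\boldsymbol\Gamma$ is a quadratic form $\mathbf w^{\sf H}\mathbf A\mathbf w$, with $\mathbf w$ a uniform unit vector and $\mathbf A$ an $N\times N$ block of $\mathbf K$. Its variance is at most $\|\mathbf A\|_F^2/N^2$. Thus

$$
\mathbb E\|\boldsymbol\Gamma-\mathbb E\boldsymbol\Gamma\|_F^2\le\|\mathbf K\|_F^2/N^2\le n/\sqrt N .
$$

The function $f^*$ is nondecreasing and $L$-Lipschitz. Monotonicity of eigenvalues and the Hoffman–Wielandt inequality now give

$$
\mathbb E\operatorname{tr}f(\boldsymbol\Sigma)\le\mathbb E\operatorname{tr}f^*(\boldsymbol\Gamma)\le\operatorname{tr}f^*(\bar{\mathbf K})+LnN^{-1/4}.\qquad∎
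$$

## Appendix F: Proofs of Corollaries 1–4

*Corollary 1.* The outer bound of Theorem 3 gives $R_1+R_2\le V_1(1,1)+\hat f$. The pair $(V_1(1,1)+\hat f-V_2(1),\,V_2(1))$ attains this value. It belongs to $\mathcal R(\mu^\star)$ exactly when (4) holds. ∎

*Corollary 2.* Put $J(q)=V_1(1,q)-V_0(q)$. Treating interference as noise achieves $(J(1),V_2(1))$, whose sum is $V_1(1,1)+f(1)$. If $f(1)=\hat f$, this is optimal by Theorem 3.

For the converse, $J$ is nonnegative, nonincreasing and convex, as one sees by differentiating the finite-dimensional log-determinants. It is real analytic on $(0,\infty)$, since it is a constant plus a difference of two Shannon transforms. Being nonconstant, it is strictly convex and strictly decreasing.

If $\hat f>f(1)$, then $\mu^\star\ne\delta_1$, so $\langle J\rangle_{\mu^\star}>J(1)$. The region $\mathcal R(\mu^\star)$ contains $(R_1,V_2(1))$ with

$$
R_1=\min\{\langle J\rangle_{\mu^\star},\,J(1)+\hat f-f(1)\}>J(1).\qquad∎
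$$

*Corollary 3.* Since $\hat f>0$, the function $V_2$ is strictly concave and increasing. In (5), $R_2=V_2(1)$ therefore forces $p_2=1$ almost surely. Hence $R_1\le V_1(1,1)+f^*(1)-V_2(1)$, which is the first claim.

For the second claim, the maximum over $\mathcal O$ is attained, by tightness. We always have $\mathbb Ef^*(p_2)\le\hat f$, because $f^*(p_2)=f(q)$ for a measurable choice of $q\le p_2$. Also $\mathbb EV_1(p_1,p_2)\le V_1(1,1)$. By strict concavity, equality in the latter forces $p_2=1$, and then $\mathbb Ef^*(p_2)=f^*(1)<\hat f$. ∎

*Corollary 4.* Here A1 and A2 hold, and by [19],

$$
V_1(p,q)=\min_{r>0}\big\{\log(1+\alpha_1g_{11}rp)+\log(1+\alpha_1g_{12}rq)+\alpha_1(r-1-\log r)\big\}.\tag{20}
$$

An attained minimum of strictly concave functions is strictly concave, so $V_1$ is strictly concave. The first two moments of the Marčenko–Pastur law give

$$
f'(0)=\alpha_2g_{22}-\alpha_1g_{12},\qquad f''(0)=\alpha_1(1+\alpha_1)g_{12}^2-\alpha_2(1+\alpha_2)g_{22}^2 .
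$$

If $\alpha_1<\alpha_2$, both are positive when $\alpha_2g_{22}$ is slightly larger than $\alpha_1g_{12}$. Multiply these two gains by a small constant, so that $f$ is increasing and strictly convex on $[0,2]$. Then

$$
\hat f\ge f(2)/2>f(1)=f^*(1).
$$

Since $\alpha_1<1$, the smallest eigenvalue of $\mathbf H_{11}\mathbf H_{11}^{\sf H}$ tends to $g_{11}(1-\sqrt{\alpha_1})^2$. So $\Delta\to0$ as $g_{11}\to\infty$, and (4) holds for large $g_{11}$. This proves the first part.

In the second part, as $\alpha_1\to0$,

$$
V_1(p,q)/\alpha_1\to\log(1+g_{11}p+g_{12}q),\qquad V_2(q)/\alpha_1\to2g_{12}q .
$$

Since $V_0'\le\alpha_1g_{12}$ and $V_2'(q)\ge g_{22}-2g_{22}^2q$, the function $f$ is increasing on $[0,1]$ for small $\alpha_1$. As in the proof of Corollary 3, Theorem 4 then gives $R_1^{(b)}\le V_1(1,1)-V_0(1)$. Treating interference as noise attains this value, which proves the limit for $R_1^{(b)}$.

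For $R_1^{(a)}$, use (3) with $\mu$ of mass $\beta$ at $1/\beta$ and mass $1-\beta$ at zero. This gives

$$
\liminf_{\alpha_1\to0}\frac{R_1^{(a)}}{\alpha_1}\ge\min\big\{(1-\beta)\log(1+g_{11}),\ \log(1+g_{11}+g_{12})-\beta\log(1+g_{12}/\beta)\big\}.
$$

Let $\beta\to0$. The single-user bound $R_1^{(a)}\le V_1(1,0)$ gives the matching upper limit. ∎

## Appendix G: Fundamental Lemmas

**Lemma 1 (Derivatives of mutual information, complex form of [20], [21]).** Let $\mathbf x\in\mathbb C^d$ be bounded and independent of $\mathbf z\sim\mathcal{CN}(0,\mathbf I)$. For $\mathbf M\succ0$, put $\mathcal I(\mathbf M)=I(\mathbf x;\mathbf M^{1/2}\mathbf x+\mathbf z)$. Let $\mathbf e,\mathbf e'$ be copies of the estimation error that are conditionally independent given the output. Then $\mathcal I$ is twice continuously differentiable, and for Hermitian $\mathbf A,\mathbf B$,

$$
D\mathcal I[\mathbf A]=\mathbb E\,\mathbf e^{\sf H}\mathbf A\mathbf e,\qquad D^2\mathcal I[\mathbf A,\mathbf B]=-2\,\mathbb E\big[\operatorname{Re}(\mathbf e^{\sf H}\mathbf A\mathbf e')\operatorname{Re}(\mathbf e^{\sf H}\mathbf B\mathbf e')\big].
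$$

**Lemma 2 (Löwner's theorem [22], [23]).** Let $m:(0,\infty)\to\mathbb R_+$ be continuously differentiable. Suppose that the kernel $(m(s)-m(t))/(t-s)$, with diagonal $-m'(s)$, is positive semidefinite. Then $m(s)=b+\int_{[0,\infty)}(s+r)^{-1}d\sigma(r)$ for some $b\ge0$ and some positive measure $\sigma$.

**Lemma 3 (Wasserstein continuity [7]).** In fixed dimension, with $\mathbf z$ independent standard Gaussian noise, $h(\mathbf x+\mathbf z)$ is continuous in the law of $\mathbf x$ for the quadratic Wasserstein distance.

**Lemma 4 (Bernstein's theorem [24, Sec. III.4]).** Let $a,b$ be independent real random variables such that $a+b$ and $a-b$ are independent. Then $a$ and $b$ are Gaussian, possibly degenerate, with the same variance.

**Lemma 5 (Superposition coding [3], [25, Sec. 6.5]).** Consider a memoryless channel $p(y_1|x_1,x_2)p(y_2|x_2)$ and an input law $p(x_1)p(u,x_2)$. Give user 1 rate $R_1$, and give user 2 a cloud rate $R_c$ and a satellite rate $R_p$, all per letter. The error probability of the random superposition ensemble tends to zero if

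$$
R_1<I(X_1;Y_1|U),\quad R_1+R_c<I(X_1,U;Y_1),\quad R_p<I(X_2;Y_2|U),\quad R_c+R_p<I(X_2;Y_2).
$$

A constraint is dropped when all the messages that it involves are absent.
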